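\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Polar diagrams and generic spectra]{Polar diagrams, Casimir operators and the generic spectrum of a compact Lie group}
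\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a generic left invariant metric on any compact connected Lie group, every real eigenspace of the Laplacian is an irreducible representation. This answers a question of Guillemin, which Schueth had settled for groups whose simple factors have rank one. The proof uses the poles of a second variation of the spectrum, which can be drawn as a closed polar diagram, to constrain the factors of the characteristic polynomial of the Laplacian. As an application, we obtain generic irreducibility for every action of a compact connected Lie group with a free orbit on a closed connected manifold of dimension at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

We study a problem in spectral geometry. Symmetries of a Riemannian manifold force its Laplace eigenvalues to be multiple, and the problem is whether a generic symmetric metric has any further multiplicity. We first recall the setting and the earlier results.

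\subsection{Casimir operators and left invariant metrics}
Let $G$ be a compact connected Lie group with Lie algebra $\fg$. A left invariant metric with orthonormal basis $Y_1,Y_2,\dots$ of $\fg$ has Laplacian
\[
s=-\sum_aY_a^2\in U(\fg_\C),
\]
the Casimir element of the metric. In the Peter--Weyl decomposition $L^2(G)=\bigoplus_VV^*\ot V$, left translations act on $V^*$, while $s$ acts on $V$ by a Hermitian operator $s_V$. The spectrum is therefore governed by the polynomials
\begin{equation}\label{eq:pV}
p_V(s,z)=\det(z-s_V).
\end{equation}
For a bi-invariant metric, $s$ is central and each $s_V$ is a scalar. For a general metric no formula for the eigenvalues is available.

\subsection{Generic irreducibility}\label{ss:history}
Call a $G$-invariant metric on a closed $G$-manifold \emph{$G$-simple} if each eigenspace of its Laplacian on real valued functions is an irreducible real $G$-module. For trivial $G$ this means that the spectrum is simple, which holds generically by Uhlenbeck's theorem \cite{U}. Zelditch \cite{Z} studied finite groups. Circle bundles over surfaces were treated by Jung and Zelditch \cite{JZ}, and free actions of tori by Cianci, Judge, Lin and Sutton \cite{CJLS}.

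Guillemin asked whether every compact connected Lie group carries a $G$-simple left invariant metric (see \cite{S}). Here one has only finitely many parameters with which to split infinitely many eigenvalues. Schueth \cite{S} reduced the question to the non-vanishing of certain resultants of the polynomials \eqref{eq:pV}. She answered it positively for $\mathrm{SU}(2)\times\dots\times\mathrm{SU}(2)\times T$, with $T$ a torus, and for the quotients of these groups by discrete central subgroups. To our knowledge it has remained open for the groups with a simple factor of rank at least two, beginning with $\mathrm{SU}(3)$.

The analogous statement for homogeneous spaces is false. Petrecca and R\"oser \cite{PR} showed that an irreducible compact symmetric space is $G$-simple only if it has rank one.

\subsection{The method}
In the polar diagrams of Lehrer and Zhang \cite{LZ}, an arbitrary module is drawn as a thick \emph{pole} and a fixed small module as a thin strand. They are joined by \emph{connectors}, which represent the tempered Casimir operator. Closing the thin strand gives operators on the pole \cite[\S3.4]{LZ}. A connector satisfies a characteristic identity, whose roots are differences of Casimir eigenvalues; see \cite[\S6.3]{LZ} and the original work of Bracken and Green \cite{BG}.

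We use second order perturbation theory about the non-central Casimir elements of a maximal torus, which can be drawn in a similar way. The pole is the unknown module $V$. The second variation of the eigenvalues of $s_V$ turns out to be a closed diagram containing the inverse of a connector. This diagram is singular where a root of the characteristic identity vanishes, and its residues measure how far a vector is from being a highest weight vector. A factor of $p_V$ which does not involve the highest weight cannot accommodate these singularities. In spectral terms, the mechanism is the level repulsion of von Neumann and Wigner \cite{NW}.

\subsection{Content of this paper}

\subsubsection{}
Our main result answers Guillemin's question.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group. The left invariant metrics on $G$ which are not $G$-simple lie in a countable union of proper real algebraic subsets of $\Sym^2\fg$. In particular, the $G$-simple metrics form a residual set of full measure.
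\end{theorem}

\subsubsection{}
The theorem is proved in Section \ref{sect:groups}. It rests on the following description of $p_V$, regarded as a real polynomial in $s$ and $z$. Call an irreducible complex $G$-module \emph{elementary} if its highest weight is zero or a multiple of a simple root. A non-trivial elementary module factors through an ideal $\mathfrak{su}(2)$ of $\fg$.

\begin{theorem}\label{thm:poly}
Let $V$ be an irreducible $G$-module which is not elementary.
\begin{enumerate}
\item If $V$ is of complex type, then $p_V$ is irreducible.
\item If $V$ is of quaternionic type, then $p_V$ is the square of an irreducible polynomial.
\item If $V$ is of real type, then $p_V$ is irreducible or is the product of two distinct irreducible polynomials.
\end{enumerate}
\end{theorem}

\subsubsection{}
In Section \ref{sect:manifolds} we pass from an orbit to the manifold containing it.

\begin{theorem}\label{thm:action}
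Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $M$ of dimension at least $3$. Suppose that the action is not transitive, and that a principal orbit admits a $G$-simple metric. Then the $G$-simple metrics are residual among the $G$-invariant metrics on $M$, in the $C^\infty$ topology.

In particular, this conclusion holds whenever the action has a free orbit.
\end{theorem}

The last assertion uses Theorem \ref{thm:main}. In dimension at least three, it extends the irreducibility theorem of \cite{CJLS} from tori to all compact connected Lie groups.

\subsubsection{Summary of notation}\label{sss:notation}
Fix a maximal torus of $G$, with Lie algebra $\mathfrak t$, and a system of positive roots.
\begin{itemize}
\item $\fp=i\fg$ and $\fa=i\mathfrak t$. All modules are unitary, so $\fp$ acts by Hermitian operators. Weights lie in $\fa^*$, the weight spaces of $V$ are $V[\mu]$, and $W$ is the Weyl group.
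\item $(\ ,\ )$ is an invariant bilinear form on $\fg_\C$ which is positive definite on $\fp$. Its Casimir element is $C$.
\item The root vectors $e_\alpha$ satisfy $(e_\alpha,e_{-\alpha})=1$, and $e_\alpha+e_{-\alpha}$ and $i(e_\alpha-e_{-\alpha})$ lie in $\fp$. Thus $e_{-\alpha}$ is adjoint to $e_\alpha$, and $[e_\alpha,e_{-\alpha}]$ acts on $V[\mu]$ by $(\mu,\alpha)$.
\item $S=\Sym^2\fp\subset U(\fg_\C)$ is the real span of the elements $x\cdot y=\frac12(xy+yx)$ with $x,y\in\fp$. The left invariant metrics form an open cone in $S$.
\item $S_0=\Sym^2\fa$. An element $q\in S_0$ is a quadratic form on $\fa^*$, and acts on $V[\mu]$ by $q(\mu)$. Note that $q(\mu)=q(\mu')$ for all $q$ only if $\mu'=\pm\mu$.
\end{itemize}

\section{Connectors and closed polar diagrams}

\subsection{Connectors}
Let $\cop$ be the comultiplication of $U(\fg_\C)$. For $s\in S$ put
\[
t_s=\tfrac12\bigl(\cop(s)-s\ot1-1\ot s\bigr).
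\]
The element $t_C$ is the tempered Casimir operator of \cite{LZ}.

Take a module $V$ as the pole. For the thin strand, take the torus module $L_\alpha=\C e_\alpha\oplus\C e_{-\alpha}$, where $\alpha$ is a root and $e_{\pm\alpha}$ are declared orthonormal. The part of $t_C$ with second leg in $L_\alpha$ defines a weight preserving map
\[
\tau:V\longrightarrow V\ot L_\alpha,\qquad v\mapsto\sum_{\beta=\pm\alpha}e_\beta v\ot e_{-\beta}.
\]
For $q\in S_0$ and $h\in\fa$, define operators on $V\ot L_\alpha$ by
\[
\kappa_q=-2t_q-1\ot q=q\ot1-\cop(q),\qquad \eta_h=h\ot1+\tfrac12(1\ot h).
\]
On $V[\mu+\beta]\ot e_{-\beta}$ they act by $q(\mu+\beta)-q(\mu)$ and $(\mu+\frac12\beta)(h)$ respectively. So on the $\mu$-weight space of $V\ot L_\alpha$ we have the characteristic identity
\begin{equation}\label{eq:char}
\prod_{\beta=\pm\alpha}\bigl(\kappa_q-q(\mu+\beta)+q(\mu)\bigr)=0.
\end{equation}

\subsection{Closing the thin strand}

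\begin{definition}
Suppose that neither root of \eqref{eq:char} is zero. The operator $Z_\alpha(q,h)$ on $V[\mu]$ is the closed diagram $\tau^*\eta_h^2\kappa_q^{-1}\tau$ of Figure \ref{fig:Z}. Explicitly,
\begin{equation}\label{eq:Z}
Z_\alpha(q,h)=\sum_{\beta=\pm\alpha}\frac{(\mu+\frac12\beta)(h)^2}{q(\mu+\beta)-q(\mu)}\;e_{-\beta}e_\beta .
\end{equation}
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}
\draw[line width=1mm] (0,-1.3)--(0,1.3);
\draw[decorate,decoration={snake,amplitude=.4mm,segment length=1.6mm}] (0,.9)--(1,.9);
\draw[decorate,decoration={snake,amplitude=.4mm,segment length=1.6mm}] (0,-.9)--(1,-.9);
\draw (1,-.9)--(1,.9);
\node[draw,fill=white,minimum width=1.8cm,minimum height=.8cm] at (.5,0) {$\eta_h^2\kappa_q^{-1}$};
\node[left] at (0,-1.1) {$V$};
\node[right] at (1,.7) {$L_\alpha$};
\end{tikzpicture}
\caption{The closed diagram $Z_\alpha(q,h)$}
\label{fig:Z}
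\end{figure}

Since $q$ does not distinguish $\nu$ from $-\nu$, we work on
\[
V_\nu=V[\nu]\oplus V[-\nu]\qquad(\nu\ne0).
\]
Let $A_\alpha$ be the operator on $V_\nu$ equal to $e_{-\alpha}e_\alpha$ on $V[\nu]$ and to $e_\alpha e_{-\alpha}$ on $V[-\nu]$. Put $c_\alpha=e_\alpha\cdot e_{-\alpha}\in S$.

\begin{lemma}\label{lem:residue}
\begin{enumerate}
\item On $V_\nu$ we have $A_\alpha=c_\alpha-\frac12(\nu,\alpha)$.
\item The operator $A_\alpha$ is positive semi-definite. Its kernel consists of the vectors $v_++v_-$, with $v_\pm\in V[\pm\nu]$, such that $e_\alpha v_+=0$ and $e_{-\alpha}v_-=0$.
\item If $(\nu+\frac12\alpha)(h)=1$ and $(\nu-\frac12\alpha)(h)=0$, then on $V_\nu$
\[
Z_\alpha(q,h)=\frac{A_\alpha}{q(\nu+\alpha)-q(\nu)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the value of $[e_\alpha,e_{-\alpha}]$ on $V[\pm\nu]$, and part (2) from $e_\alpha^*=e_{-\alpha}$. For part (3), only the terms $(\mu,\beta)=\pm(\nu,\alpha)$ of \eqref{eq:Z} survive.
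\end{proof}

\section{Factors of the characteristic polynomial}\label{sect:factors}

Throughout this section, $V$ is a non-trivial irreducible module with highest weight $\lambda$. We fix an irreducible factor $f\in\R[S][z]$ of $p_V$, monic in $z$, and let $k$ be its exponent in $p_V$.

\subsection{The weights of a factor}
The polynomial $p_V$ is invariant under the adjoint action of $G$ on $S$. So $G$ permutes its finitely many monic irreducible factors. As $G$ is connected, it fixes $f$.

On $S_0$ we have $p_V(q,z)=\prod_\mu(z-q(\mu))^{\dim V[\mu]}$. Hence $f(q,z)$ is a product of some of these linear forms. Define
\[
\Sigma_f=\{\mu\in\fa^*\mid z-q(\mu)\text{ divides }f(q,z)\}.
\]
This finite set is stable under $W$ and under $-1$, and each of its elements is a weight of $V$ up to sign.

\begin{lemma}\label{lem:nonzero}
We have $\Sigma_f\ne\{0\}$.
\end{lemma}

\begin{proof}
The sum of the roots of $f(s,\cdot)$ is a $G$-invariant linear function of $s$, since $f$ is a factor of a homogeneous polynomial. If $\Sigma_f=\{0\}$, this function vanishes on $S_0$. Now $S$ is spanned by the squares $x^2$ with $x\in\fp$, and each $x$ is conjugate to an element of $\fa$. So the function vanishes on $S$. This is impossible, because $C$ acts on $V$ by a positive scalar.
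\end{proof}

Fix a dominant element $\nu\in\Sigma_f$ of maximal length; thus $\nu\ne0$. Let $m$ be the exponent of $z-q(\nu)$ in $f(q,z)$.

\subsection{A sum of eigenvalues}
Consider the following dense open subsets of $S_0$:
\[
\begin{aligned}
\Omega&=\{q\mid q(\mu)\ne q(\nu)\text{ for all }\mu\in\Sigma_f\setminus\{\pm\nu\}\},\\
\Omega_0&=\{q\mid q(\mu)\ne q(\nu)\text{ for all weights }\mu\ne\pm\nu\text{ of }V\}.
\end{aligned}
\]
We have $\Omega_0\subseteq\Omega$. For $q\in\Omega$ and $s\in S$ close to $q$, exactly $m$ roots of $f(s,\cdot)$ lie close to $q(\nu)$. Let $\Theta(s)$ be $k$ times their sum, so that
\begin{equation}\label{eq:Theta}
\Theta(s)=\frac{k}{2\pi i}\oint z\,\frac{\partial_zf(s,z)}{f(s,z)}\,dz ,
\end{equation}
where the contour is a small circle about $q(\nu)$. The function $\Theta$ is real analytic in a neighbourhood of $\Omega$ in $S$. This includes the points of $\Omega\setminus\Omega_0$, where other eigenvalues of $q_V$ cross $q(\nu)$.

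For $q\in\Omega_0$ and $s$ close to $q$, let $\Pi(s)$ be the spectral projector of $s_V$ for all its eigenvalues close to $q(\nu)$. It is analytic in $s$, and $\Pi(q)$ is the projector onto $V_\nu$.

\begin{lemma}\label{lem:proj}
Let $q\in\Omega_0$, and let $s$ be close to $q$. There is an orthogonal projector $P$ of rank $km$ on $V$ such that
\begin{equation}\label{eq:HF}
P\,\Pi(s)=P,\qquad d\Theta_s(s')=\tr(Ps'_V)\quad\text{for all }s'\in S.
\end{equation}
\end{lemma}

\begin{proof}
The product of the distinct irreducible factors of $p_V$ has non-zero discriminant. Suppose first that this discriminant does not vanish at $s$. Then the roots of $f(s,\cdot)$ are simple, and each is an eigenvalue of $s_V$ of multiplicity exactly $k$. Let $P=P(s)$ project onto the sum of the eigenspaces for the $m$ roots close to $q(\nu)$. It is locally smooth in $s$, and $\Theta(s)=\tr(Ps_V)$.

Any derivative $\dot P$ satisfies $\dot P=P\dot P(1-P)+(1-P)\dot PP$. Since $P$ commutes with $s_V$, this gives $\tr(\dot Ps_V)=0$, and \eqref{eq:HF} follows.

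The points $s$ just considered are dense, the orthogonal projectors of rank $km$ form a compact set, and \eqref{eq:HF} is a closed condition. The general case follows by taking limits.
\end{proof}

We call any such $P$ \emph{admissible at $s$}. It need not be unique.

\begin{lemma}\label{lem:const}
The linear form $d\Theta_q$ on $S$ is independent of $q\in\Omega$.
\end{lemma}

\begin{proof}
Fix $s'\in S$. Differentiating \eqref{eq:Theta} and integrating by parts, we obtain
\[
d\Theta_q(s')=-k\operatorname*{Res}_{z=q(\nu)}\frac{\partial_{s'}f(q,z)}{f(q,z)} .
\]
This is a rational function of $q$, whose denominator is a product of the real linear forms $q(\nu)-q(\mu)$ with $\mu\in\Sigma_f\setminus\{\pm\nu\}$. By Lemma \ref{lem:proj} it is bounded on the dense set $\Omega_0$. Hence no linear form remains in the denominator after cancellation. The function is thus a bounded polynomial, and so a constant.
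\end{proof}

By Lemmas \ref{lem:residue}(1) and \ref{lem:const}, for each root $\alpha$ the number
\begin{equation}\label{eq:a}
a_\alpha:=\tr(PA_\alpha)=d\Theta_q(c_\alpha)-\tfrac12km\,(\nu,\alpha)
\end{equation}
is the same for all $q\in\Omega_0$ and all projectors $P$ admissible at $q$.

\subsection{The second variation as a closed diagram}

\begin{lemma}\label{lem:second}
Let $\alpha$ be a root which is not proportional to $\nu$. Let $h\in\fa$, and put $s'=h\cdot(e_\alpha+e_{-\alpha})\in S$. If $q\in\Omega_0$ and $q(\nu\pm\alpha)\ne q(\nu)$, then there is a projector $P$ admissible at $q$ such that
\[
d^2\Theta_q(s',s')=-2\tr\bigl(PZ_\alpha(q,h)\bigr).
\]
\end{lemma}

\begin{proof}
Write $B=s'_V$ and $\Pi_\ve=\Pi(q+\ve s')$. For $v\in V[\mu]$ we have
\begin{equation}\label{eq:B}
Bv=\sum_{\beta=\pm\alpha}(\mu+\tfrac12\beta)(h)\,e_\beta v .
\end{equation}
Let $R$ be the operator which is zero on $V_\nu$, and is $(q(\nu)-q(\mu))^{-1}$ on every other weight space $V[\mu]$. First order perturbation theory \cite[Ch.~II, \S2]{K} gives
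\[
\Pi_\ve=\Pi_0+\ve(RB\Pi_0+\Pi_0BR)+O(\ve^2).
\]
As $\nu$ and $\alpha$ are linearly independent, none of the weights $\pm\nu\pm\alpha$, $\pm\nu\pm2\alpha$ equals $\pm\nu$. Comparing \eqref{eq:B} with \eqref{eq:Z}, we find
\[
\Pi_0B\Pi_0=0,\qquad \Pi_0BRB\Pi_0=-Z_\alpha(q,h)\Pi_0 .
\]
Therefore $\Pi_\ve B\Pi_\ve=-2\ve Z_\alpha(q,h)\Pi_0+O(\ve^2)$. If $P_\ve$ is admissible at $q+\ve s'$, then
\[
d\Theta_{q+\ve s'}(s')=\tr(P_\ve\Pi_\ve B\Pi_\ve)=-2\ve\tr\bigl(P_\ve Z_\alpha(q,h)\Pi_0\bigr)+O(\ve^2).
\]
Divide by $\ve$, and let $\ve\to0$ along a sequence for which $P_\ve$ converges. The limit is admissible at $q$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:vanish}
If the positive root $\alpha$ is not proportional to $\nu$, then $a_\alpha=0$.
\end{lemma}

\begin{proof}
Choose $h$ as in Lemma \ref{lem:residue}(3), and $s'$ as in Lemma \ref{lem:second}. These two lemmas and \eqref{eq:a} give
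\begin{equation}\label{eq:key}
\bigl(q(\nu+\alpha)-q(\nu)\bigr)\,d^2\Theta_q(s',s')=-2a_\alpha
\end{equation}
on a dense subset of $\Omega$. By continuity, \eqref{eq:key} holds on all of $\Omega$. It therefore suffices to show that the hyperplane $q(\nu+\alpha)=q(\nu)$ meets $\Omega$.

If it does not, it coincides with one of the finitely many hyperplanes $q(\mu)=q(\nu)$, where $\mu\in\Sigma_f\setminus\{\pm\nu\}$. Then $\alpha(2\nu+\alpha)$ and $(\mu-\nu)(\mu+\nu)$ are proportional in the polynomial algebra $\Sym(\fa^*)$. By unique factorisation, after replacing $\mu$ by $-\mu$ if necessary, there are $b,b'\in\R$ with
\[
\mu-\nu=b\alpha,\qquad \mu+\nu=b'(2\nu+\alpha).
\]
Since $\nu$ and $\alpha$ are independent, $b=b'=1$. Thus $\nu+\alpha\in\Sigma_f$. But $\nu$ is dominant, so $\nu+\alpha$ is longer than $\nu$. This contradicts the choice of $\nu$.
\end{proof}

\subsection{Every factor contains the highest weight}

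\begin{theorem}\label{thm:top}
If $V$ is not elementary, then $\lambda\in\Sigma_f$.
\end{theorem}

\begin{proof}
Take $q\in\Omega_0$, a projector $P$ admissible at $q$, and a non-zero vector $v=v_++v_-$ in its image, where $v_\pm\in V[\pm\nu]$. Let $\alpha$ be a simple root not proportional to $\nu$. By Lemma \ref{lem:vanish}, $\tr(PA_\alpha)=0$. As $A_\alpha$ is positive semi-definite, $A_\alpha v=0$, that is,
\begin{equation}\label{eq:killed}
e_\alpha v_+=0,\qquad e_{-\alpha}v_-=0 .
\end{equation}

Suppose that $\nu$ is a multiple of a simple root $\alpha_0$. Since $\nu$ is dominant and non-zero, $\alpha_0$ is orthogonal to all other simple roots. Hence $\fg_\C=\fsl_2\oplus\fg'$, where $\alpha_0$ is the root of $\fsl_2$. By \eqref{eq:killed}, one of $v_\pm$ is a highest or lowest weight vector of weight zero for $\fg'$, and so is annihilated by $\fg'$. The $\fg'$-invariants form a submodule of $V$, so $\fg'$ acts trivially. Then $V$ is elementary, contrary to assumption.

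Thus \eqref{eq:killed} holds for all simple roots. If $v_+\ne0$, then $\nu=\lambda$. Otherwise $v_-\ne0$ and $-\nu$ is the lowest weight of $V$, which is $W$-conjugate to $\lambda$. In both cases $\lambda\in\Sigma_f$.
\end{proof}

\begin{remark}
Elementary modules must be excluded. On the harmonic cubics in three variables, let $\mathrm{SO}(3)$ act, and let $s$ be diagonal in the coordinates. The product of the three coordinates is an eigenvector whose eigenvalue is a multiple of the trace of $s$. This gives a linear factor of $p_V$ which misses the highest weight.
\end{remark}

\section{Applications to compact Lie groups}\label{sect:groups}

\subsection{A computation in rank one}
Let $(x_+,x_0,x_-)$ be an $\fsl_2$-triple in $\fg_\C$ such that $x_0\in\fa$, and such that $x_++x_-$ and $i(x_+-x_-)$ lie in $\fp$. Put
\[
s(\ve)=x_0^2+\ve(x_+^2+x_-^2)\in S .
\]
The next lemma is essentially Schueth's computation for $\mathrm{SU}(2)$ \cite{S}.

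\begin{lemma}\label{lem:sl2}
Consider $s(\ve)$ on the irreducible $\fsl_2$-module of highest weight $\ell$, for small $\ve\ne0$. Its eigenvalues have multiplicity at most two. If $\ell$ is even, they are simple.
\end{lemma}

\begin{proof}
The module is the sum of two $s(\ve)$-stable subspaces, spanned by the weight vectors of weights $j\equiv\ell$ and $j\equiv\ell+2\pmod4$ respectively. On each, $s(\ve)$ is a Hermitian tridiagonal matrix whose entries next to the diagonal are non-zero, and so has simple spectrum. The eigenvalues are close to the numbers $j^2$. If $\ell$ is even, $j$ and $-j$ belong to the same subspace, so the two subspaces have no common eigenvalue.
\end{proof}

\subsection{Multiplicities within one module}
Suppose that $V$ is of quaternionic type. Each $s_V$ commutes with the quaternionic structure, so its eigenvalues have even multiplicity. Evaluating at a generic $s$, we see that every irreducible factor of $p_V$ has even exponent. Hence $p_V=r_V^2$ for a monic polynomial $r_V$. If $V$ is of real or complex type, put $r_V=p_V$.

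\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Theorem \ref{thm:top}, the number of irreducible factors of $p_V$, counted with multiplicity, is at most the exponent of $z-q(\lambda)$ in $p_V(q,z)$. This exponent is $\dim V[\lambda]+\dim V[-\lambda]$. Now $-\lambda$ has the same length as $\lambda$, so it is a weight of $V$ only if it is $W$-conjugate to $\lambda$, that is, only if $V\cong V^*$. The exponent is therefore $1$ for complex type, and $2$ otherwise. This proves (1) and (2).

For (3) it remains to show that $p_V$ is not a square. Take a principal triple as above, with $x_0$ the sum of the positive coroots, and put $\ell=\lambda(x_0)$. Since $V$ is self-dual and non-trivial, $\ell>0$. An invariant bilinear form on $V$ is symmetric precisely when $\ell$ is even \cite[Ch.~VIII, \S7.5]{Bou}, so $\ell$ is even here.

The only weights $\mu$ of $V$ with $|\mu(x_0)|=\ell$ are $\pm\lambda$. Hence the $\ell^2$-eigenspace of $x_0^2$ has dimension two, and lies in the irreducible $\fsl_2$-submodule generated by $V[\lambda]$. For small $\ve\ne0$, the operator $s(\ve)_V$ thus has exactly two eigenvalues close to $\ell^2$, and both occur on this submodule. They are distinct by Lemma \ref{lem:sl2}. So $p_V$ is not a square.
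\end{proof}

\begin{lemma}\label{lem:disc}
For every irreducible $V$, the discriminant of $r_V$ with respect to $z$ is a non-zero polynomial on $S$.
\end{lemma}

\begin{proof}
If $V$ is not elementary, $r_V$ is square free by Theorem \ref{thm:poly}. If $V$ is trivial, $r_V=z$. Otherwise $V$ is an irreducible module for an ideal $\fsl_2$, of highest weight $\ell$ say. It is of real type for $\ell$ even, and of quaternionic type for $\ell$ odd. In both cases $r_V(s(\ve),\cdot)$ has simple roots for small $\ve\ne0$, by Lemma \ref{lem:sl2}.
\end{proof}

\subsection{Separating different modules}
Note that $s_{V^*}$ is the transpose of $s_V$, so that $p_{V^*}=p_V$.

\begin{lemma}\label{lem:res}
Let $V$ and $V'$ be irreducible, with $V'$ isomorphic to neither $V$ nor $V^*$. Then the resultant of $p_V$ and $p_{V'}$ with respect to $z$ is a non-zero polynomial on $S$.
\end{lemma}

\begin{proof}
Suppose that the two polynomials have a common monic irreducible factor $f$. Evaluating at $s=C$, we see that $C$ acts by the same scalar on $V$ and on $V'$. Hence neither module is trivial. Let $\lambda$ and $\lambda'$ be the highest weights. Up to sign, each element of $\Sigma_f$ is a weight of $V$, and also of $V'$.

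If neither module is elementary, then $\lambda,\lambda'\in\Sigma_f$ by Theorem \ref{thm:top}. So $\lambda$ and $\lambda'$ have the same length, and one of $\pm\lambda'$ is an extremal weight of $V$. Thus $V'\cong V$ or $V'\cong V^*$, a contradiction.

We may therefore assume that $V'$ is elementary. Then $\Sigma_f\subset\R\alpha$ for a simple root $\alpha$ with $\lambda'\in\R\alpha$. If $V$ were not elementary, Theorem \ref{thm:top} would give $\lambda\in\R\alpha$, which is absurd. So $V$ is elementary, and by Lemma \ref{lem:nonzero} it belongs to the same simple root $\alpha$. But distinct irreducible $\fsl_2$-modules have distinct Casimir eigenvalues. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The deduction follows Schueth's criterion \cite{S}. Let $s$ be a metric at which none of the countably many polynomials of Lemmas \ref{lem:disc} and \ref{lem:res} vanishes. The complexification of the real eigenspace for an eigenvalue $\zeta$ is
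\[
\bigoplus_VV^*\ot\ker(s_V-\zeta).
\]
By Lemma \ref{lem:res}, only one module $V$ and its dual contribute. By Lemma \ref{lem:disc}, the sum is $V^*$, $V^*\oplus V$ or $V^*\oplus V^*$, according as $V$ is of real, complex or quaternionic type. In each case it is the complexification of an irreducible real module. Hence $s$ is $G$-simple.\qed

\section{Applications to manifolds with a group action}\label{sect:manifolds}

We now prove Theorem \ref{thm:action}. Put $n=\dim M\ge3$. The Laplacian $\Delta$ is taken to be non-negative, and all functions are real valued. Let $X$ be a principal orbit, equipped with a fixed $G$-simple metric $\sigma$, and let $K$ be the Laplacian of $\sigma$. Write $\langle\ ,\ \rangle$ for the inner product on functions on $X$ defined by the invariant probability measure.

The plan is to insert $K$ repeatedly between two eigenfunctions restricted to an orbit. Its spectral projectors are then recovered as polynomials in $K$, as for a connector satisfying a characteristic identity.

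\subsection{Eigenvalues of constant multiplicity}
Let $0=\zeta_0<\zeta_1\le\zeta_2\le\dots$ be the eigenvalues of an invariant metric $g$. The eigenspace for $\zeta_0$ consists of the constants. Fix $j\ge1$, and let $E_g$ be the eigenspace for $\zeta=\zeta_j(g)$.

For $g'$ close to $g$, the sum of the eigenspaces with eigenvalues close to $\zeta$ is a $G$-module isomorphic to $E_g$. It depends smoothly on the parameter in a smooth one-parameter family of metrics (cf.\ \cite{K,BU}). Consequently the set of $g$ for which $E_g$ is irreducible is open. By Baire's theorem, it suffices to show that this set is dense.

In a given non-empty open set of invariant metrics, choose one for which $r=\dim E_g$ is minimal. On a neighbourhood $\CU$ of this metric, $\dim E_g=r$ is constant, and $\zeta$ and $E_g$ vary smoothly in one-parameter families. We shall prove that $E_g$ is irreducible at the chosen metric.

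The principal orbits are dense, and each has a neighbourhood equivariantly diffeomorphic to $X\times Y$, where $Y$ is an open ball in $\R^d$ with trivial action \cite[Ch.~IV]{Br}. Here $d\ge1$, since the action is not transitive. Fix such a tube on which some eigenfunction in $E_g$, for the chosen metric, does not vanish identically. For a function $u$ on $M$ and $y\in Y$, let $u(y)$ be its restriction to $X\times\{y\}$.

Given $g\in\CU$ and an orthonormal basis $u_1,\dots,u_r$ of $E_g$, define symmetric $r\times r$ matrices $F^{(l)}(y)$ by
\[
F^{(l)}_{ab}(y)=\langle u_a(y),K^lu_b(y)\rangle,\qquad l=0,1,2,\dots .
\]

\begin{lemma}\label{lem:scalar0}
The matrix $F^{(0)}(y)$ is scalar for all $g\in\CU$ and $y\in Y$.
\end{lemma}

\begin{proof}
We use the usual conformal variation (cf.\ \cite{BU}). Let $\varphi$ be a smooth invariant function on $M$, and consider the metrics $e^{2\ve\varphi}g$. Since the eigenvalue does not split,
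\[
\int_M\varphi\,\bigl((n-2)\,g(\nabla u_a,\nabla u_b)-n\zeta u_au_b\bigr)\vol_g=\dot\zeta\,\delta_{ab},
\]
where a dot denotes $d/d\ve$ at $\ve=0$.

Let $(\theta_{ab})$ be a symmetric matrix of trace zero, and put $w=\sum\theta_{ab}u_au_b$. Then $\sum\theta_{ab}\,g(\nabla u_a,\nabla u_b)=\zeta w-\frac12\Delta w$. Hence $4\zeta w+(n-2)\Delta w$ is orthogonal to all invariant functions. The average $\bar w$ of $w$ over $G$ thus satisfies $4\zeta\bar w+(n-2)\Delta\bar w=0$, and so $\bar w=0$ because $\zeta>0$. Since $\bar w(y)=\sum\theta_{ab}F^{(0)}_{ab}(y)$, the lemma follows.
\end{proof}

\subsection{Inserting the Laplacian of the orbit}

\begin{lemma}\label{lem:scalar}
The matrix $F^{(l)}(y)$ is scalar for all $l\ge0$, $g\in\CU$ and $y\in Y$.
\end{lemma}

\begin{proof}
We use induction on $l$, starting from Lemma \ref{lem:scalar0}. Assume the statement for $l$, and fix $g\in\CU$ and $y_0\in Y$.

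\smallskip
\emph{The variation.} Since $n\ge3$, a metric $g$ is determined by the tensor density $g^{-1}\vol_g$, and every positive definite symmetric contravariant tensor density arises in this way. Regard $\sigma^{-1}$ as a tensor on $X\times Y$ tangent to the orbits. For $\varphi\in C_c^\infty(Y)$ and small $\ve$, define $g_\ve\in\CU$ by
\[
g_\ve^{-1}\vol_{g_\ve}=(g^{-1}+\ve\varphi\,\sigma^{-1})\vol_g .
\]
Then $\vol_{g_\ve}=(1+\ve\varphi\psi+O(\ve^2))\vol_g$, where $\psi=\tr_g(\sigma^{-1})/(n-2)$. Being invariant, $\psi$ is a function of $y$ alone.

Extend the $u_a$ to a smooth family of orthonormal bases of $E_{g_\ve}$. After multiplying by a family of orthogonal matrices, we may assume that $\int\dot u_au_b\vol_g$ is symmetric in $a$ and $b$. Orthonormality then gives
\begin{equation}\label{eq:gauge}
\int_M\dot u_au_b\vol_g=-\frac12\int_M\varphi\psi\,u_au_b\vol_g .
\end{equation}
Now differentiate the weak form of the eigenvalue equation. On the tube, $\varphi\vol_g$ is a function of $y$ times the product measure, so we may integrate by parts along $X$. We obtain
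\begin{equation}\label{eq:lin}
(\Delta-\zeta)\dot u_a=\dot\zeta u_a-\varphi\,(K-\zeta\psi)u_a .
\end{equation}
No derivative of $\varphi$ occurs in this equation.

\smallskip
\emph{Concentration at one orbit.} Let $\varphi$ run through a sequence with $0\le\varphi\le1$ and $\varphi(y_0)=1$, whose supports shrink to $y_0$. The last term of \eqref{eq:lin} tends to zero in $L^p(M)$ for every $p<\infty$. Pairing \eqref{eq:lin} with $u_a$ shows that $\dot\zeta\to0$. By \eqref{eq:gauge}, the component of $\dot u_a$ in $E_g$ tends to zero. The elliptic estimate for $\Delta-\zeta$ now gives $\dot u_a\to0$ in $W^{2,p}(M)$. Taking $p>n$, we get $\dot u_a\to0$ in $C^1(M)$.

Let $\CW\subset C^\infty(X)$ be the sum of the isotypic components whose types occur in $E_g$. It is finite dimensional and $K$-stable. Since $E_{g_\ve}\cong E_g$, both $u_a$ and $\dot u_a$ restrict to smooth maps $Y\to\CW$. On such maps, $\Delta$ acts as
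\[
-\sum_{i,i'}g^{-1}(dy_i,dy_{i'})\,\partial_i\partial_{i'}
\]
plus a first order operator in $y$ with coefficients in $\operatorname{End}\CW$. The coefficients $g^{-1}(dy_i,dy_{i'})$ depend only on $y$. Let $D$ be the constant coefficient operator $\sum g^{-1}(dy_i,dy_{i'})(y_0)\,\partial_i\partial_{i'}$. Evaluating \eqref{eq:lin} at $y_0$ and using the convergence in $C^1$, we find
\begin{equation}\label{eq:limit}
(D\dot u_a)(y_0)\longrightarrow\bigl(K-\zeta\psi(y_0)\bigr)u_a(y_0).
\end{equation}

\smallskip
\emph{The inductive step.} By hypothesis $F^{(l)}(y)$ is scalar for every $g_\ve$ and every $y$. Hence so is its derivative
\[
\dot F^{(l)}_{ab}=\langle\dot u_a,K^lu_b\rangle+\langle u_a,K^l\dot u_b\rangle ,
\]
and so is $(D\dot F^{(l)})(y_0)$. In the latter, the terms containing at most one derivative of $\dot u_a$ or $\dot u_b$ tend to zero. By \eqref{eq:limit} and the self-adjointness of $K$,
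\[
(D\dot F^{(l)})(y_0)\longrightarrow 2F^{(l+1)}(y_0)-2\zeta\psi(y_0)F^{(l)}(y_0).
\]
A limit of scalar matrices is scalar. Therefore $F^{(l+1)}(y_0)$ is scalar, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:action}}
Return to the metric $g$ chosen above, and retain the space $\CW$. Each spectral projector $Q$ of $K$ on $\CW$ is a polynomial in $K$. By Lemma \ref{lem:scalar}, the matrix $\langle Qu_a(y),Qu_b(y)\rangle$ is scalar. So the $G$-equivariant map
\[
E_g\longrightarrow Q\CW,\qquad u\mapsto Qu(y),
\]
is either zero or injective. By the choice of the tube, it is non-zero for some $Q$ and some $y$. Thus $E_g$ embeds in an eigenspace of $K$. That eigenspace is irreducible, because $\sigma$ is $G$-simple, and hence so is $E_g$. This proves the first assertion.

A free orbit is principal, and it carries a $G$-simple metric by Theorem \ref{thm:main}. If the action with a free orbit is transitive, then $M=G$ and Theorem \ref{thm:main} applies directly. This proves the second assertion.\qed

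\begin{remark}
The hypothesis on the principal orbit cannot simply be omitted. Let $X$ be an irreducible compact symmetric space of rank at least two, and let $M=X\times S^1$. Every invariant metric on $M$ is a warped product, so each eigenspace of $X$ embeds in an eigenspace of $M$. By \cite{PR}, no such metric is $G$-simple. We do not determine here which other homogeneous spaces admit $G$-simple metrics, nor do we treat disconnected groups.
\end{remark}

\end{document}
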